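\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mdeg}{mdeg}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

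\title[Invariant Theory of Compatible Triples]{Invariant Theory of Compatible Triples of Fundamental Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without machine computation, of the theorem of Duff, Korotynskiy, Leykin and Pajdla on the multidegree and the minimal equations of the variety of compatible fundamental matrix triples.
Such a triple is the Gram matrix of three maximal isotropic subspaces of $\CC^6$ from the same family.
We express membership in the same family by one tensor for each pair of cameras.
The fundamental theorems of invariant theory then give the whole vanishing ideal: the cubic, quartic and quintic generators are contractions of this tensor, and the septics are relations among inner products.
The multidegree is read off from a projective bundle over $(\PP^2)^{\times 3}$.
\end{abstract}
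\maketitle

\section{Introduction}

The relative position of two pinhole cameras is recorded by their \emph{fundamental matrix}, a $3\times3$ matrix defined up to scale~\cite{HZ}.
Three cameras give three such matrices, which cannot be prescribed independently.
The polynomial relations among them were recently determined by Duff, Korotynskiy, Leykin and Pajdla~\cite{DKLP} with the help of computer algebra.
Here we derive these relations by hand.

The $i$-th camera is specified by an invertible upper-triangular $3\times 3$ matrix $K_i$, a rotation $R_i\in\SO_3(\CC)$, and a center $c_i\in\CC^3$.
Writing $[c]_\times$ for the matrix of $x\mapsto c\times x$, the fundamental matrices are
\begin{equation}\label{eq:param}
F_{ij}=K_i^{-T}R_i\,[c_j-c_i]_\times\,R_j^TK_j^{-1},\qquad 1\le i<j\le 3.
\end{equation}

\begin{definition}
The variety of \emph{compatible fundamental matrix triples} $Y\subset(\PP^8)^{\times3}$ is the Zariski closure of the set of triples $(F_{12},F_{13},F_{23})$ given by~\eqref{eq:param} with distinct centers.
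\end{definition}

For $\alpha\in\ZZ_{\ge0}^3$ with $|\alpha|=\dim Y$, the \emph{multidegree} $\mdeg_Y(\alpha)$ counts the points of $Y$ on a product of general linear spaces of codimensions $\alpha_1,\alpha_2,\alpha_3$.
We prove the following result.

\begin{theorem}[{\cite[Theorem 1]{DKLP}}]\label{thm:main}
We have $\dim Y=18$.
The function $\mdeg_Y$ is nonzero exactly at the lattice points of
\[
\conv\{(7,7,4),\,(7,4,7),\,(4,7,7)\},
\]
and it takes the values $9$, $36$, $81$ at the permutations of $(7,7,4)$, $(7,6,5)$, $(6,6,6)$, respectively.
The multihomogeneous vanishing ideal $\mathcal I(Y)$ is minimally generated by the following $138$ polynomials, where $\{i,j,k\}=\{1,2,3\}$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & cubics & quartics & quintics & septics\\
\hline
$\ZZ^3$-degree & $3\ee_i$ & $2\ee_i+\ee_j+\ee_k$ & $2\ee_i+2\ee_j+\ee_k$ & $3\ee_i+3\ee_j+\ee_k$\\
number & 3 & 9 & 18 & 108\\
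definition & \eqref{eq:cubics} & \eqref{eq:quartics} & \eqref{eq:quintics} & \eqref{eq:septics}\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}\label{rem:slips}
Our statement corrects two slips in~\cite{DKLP}.
The quintics are entries of the same three matrices as there, but their degree is printed there as $3\ee_i+\ee_j+\ee_k$.
Also, the $18$ quintic generators consist of six entries from each matrix, rather than all entries of two of them; see Example~\ref{ex:five}.
The separate, local result of~\cite{DKLP} on essential matrices is not considered here.
\end{remark}

\subsection{Outline}
Section~\ref{sec:fundamentals} lists the equations and interprets cameras as isotropic subspaces of $\CC^6$.
Section~\ref{sec:tensor} contains the main idea: the equations of degree at most five are contractions of a single tensor, and together with the $7\times7$ minors of a Gram matrix they generate $\mathcal I(Y)$.
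Since we compute $\mathcal I(Y)$ directly, we never have to test whether a candidate ideal for $Y$ is prime.
Section~\ref{sec:proofs} finds the multidegree and completes the proof.
Section~\ref{sec:open} records two questions.

\subsection{Previous work}
The quintics express the classical compatibility conditions on epipoles~\cite[\S15.4]{HZ}.
Br\aa telund and Rydell~\cite{BR} showed that the cubics and quintics do not cut out $Y$, and asked for a complete set of equations.
The quartics, the choice of $108$ septics, and Theorem~\ref{thm:main} are due to~\cite{DKLP}.
The proof given there, the only earlier one we know of, uses Macaulay2 to find the dimension and multidegree of the proposed ideal, to bound the multidegree of $Y$ from below, and to exclude primary components of lower dimension by means of Ext modules.
We use none of its results.

Our starting point is the Gram factorization of Sengupta et al.~\cite[\S\S2.2--2.3]{Sengupta}.
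They also note that it is unique only up to an orthogonal transformation of six-space, and that mixing blocks of two types gives matrices that do not come from cameras.
Passing by invariant theory between orthogonality relations and determinantal ideals of symmetric matrices with prescribed zeros is a method used by Conca and Welker~\cite{CW}.
Proposition~\ref{prop:nullcone} is a small case of known results on orthogonal nullcones, due to Kraft and Schwarz~\cite[Theorem 9.1]{KS} and to Hochster, Jeffries, Pandey and Singh~\cite[\S7]{HJPS}; we include a proof.
The bundle in Section~\ref{sec:proofs} is an instance of Kempf's collapsing construction~\cite{Kempf}, built from the images of the plane through the three centers.

\section{Fundamentals}\label{sec:fundamentals}

Let $S=\CC[F_{12},F_{13},F_{23}]$ be the polynomial ring in $27$ variables, and let $I=\mathcal I(Y)\subset S$.
This ideal is prime, since $Y$ is parametrized by an irreducible variety.
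Put $F_{ji}=F_{ij}^T$ and
\[
F=\begin{bmatrix}0&F_{12}&F_{13}\\F_{21}&0&F_{23}\\F_{31}&F_{32}&0\end{bmatrix}.
\]
The indices $1,\dots,9$ of this symmetric matrix fall into three \emph{blocks}.
We write $I_7(F)$ for its ideal of $7\times7$ minors.
For $\{i,j,k\}=\{1,2,3\}$ with $i<j$, set
\[
Q_k=F_{kj}\adj(F_{ij})F_{ik},\qquad G_k=\adj(F_{ik})F_{ij}\adj(F_{kj}).
\]
Exchanging $i$ and $j$ would transpose both matrices.
Each $k$ contributes $1+3+6+36$ polynomials to Theorem~\ref{thm:main}:
\begin{align}
&\det F_{ij},\label{eq:cubics}\\
&(Q_k-Q_k^T)_{ab}, && 1\le a<b\le3,\label{eq:quartics}\\
&(G_k)_{ab}, && 1\le a\le b\le3,\label{eq:quintics}\\
&\det F_{\{a,b\}^c,\{a',b'\}^c}, && a\le a'\text{ in block }i,\quad b\le b'\text{ in block }j.\label{eq:septics}
\end{align}
In~\eqref{eq:septics}, rows $a,b$ and columns $a',b'$ are deleted.
The degrees of these polynomials in $(F_{ij},F_{ik},F_{jk})$ are $(3,0,0)$, $(2,1,1)$, $(1,2,2)$ and $(1,3,3)$.
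For the last of these, note that every term of the minor uses $4$, $4$ and $6$ indices from blocks $i$, $j$ and $k$.

Let $J\subset S$ be the ideal generated by the cubics, quartics and quintics.

\begin{remark}\label{rem:skew}
The entries of $G_k-G_k^T$ lie in the ideal generated by the quartics.
Indeed, $P=F_{ij}\adj(F_{kj})F_{ki}$ is $Q_i$ or $Q_i^T$, so $P-P^T=[q]_\times$, where the entries of $q$ are quartics~\eqref{eq:quartics} up to sign.
For $A=\adj(F_{ik})$ we have $APA^T=\det(F_{ik})G_k$ and $\adj(A)=\det(F_{ik})F_{ik}$.
The general identity
\begin{equation}\label{eq:cross}
A[q]_\times A^T=[\adj(A)^Tq]_\times
\end{equation}
therefore gives $G_k-G_k^T=[F_{ki}\,q]_\times$.
In particular, $J$ is unchanged if we replace the quintics by the entries of the matrices $G_k+G_k^T$.
\end{remark}

We next recall some linear algebra.
Give $E=\CC^3\oplus\CC^3$ the symmetric form $\langle(x,y),(x',y')\rangle=x^Ty'+y^Tx'$, and extend it to $\bigwedge E$ by Gram determinants.
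For $u\in\bigwedge E$, let $\eps_u$ be the operator $\alpha\mapsto u\wedge\alpha$, and let $\iota_u$ be its adjoint.
For $x,y\in E$ we have
\begin{equation}\label{eq:clifford}
\eps_x\eps_y+\eps_y\eps_x=0,\qquad
\iota_x\iota_y+\iota_y\iota_x=0,\qquad
\eps_x\iota_y+\iota_y\eps_x=\langle x,y\rangle .
\end{equation}
Let $\mathrm{vol}$ be the wedge product of an orthonormal basis, and define the Hodge star by $\alpha\wedge\beta=\langle{*\alpha},\beta\rangle\,\mathrm{vol}$ for $\alpha,\beta$ of complementary degrees.
The star preserves the form and satisfies
\begin{equation}\label{eq:star}
\iota_u({*\alpha})={*(\alpha\wedge u)},\qquad g({*\alpha})=\det(g)\,{*(g\alpha)}\quad\text{for }g\in\OO(E).
\end{equation}
On $\bigwedge^3E$ its square is $-1$.
Thus every $\omega\in\bigwedge^3E$ splits as $\omega^++\omega^-$ with ${*\omega^\pm}=\pm\sqrt{-1}\,\omega^\pm$.

The maximal isotropic subspaces of $E$ have dimension $3$.
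They form two families, each parametrized by $\PP^3$, which are exchanged by any reflection.
Every isotropic subspace of smaller dimension lies in a member of each family~\cite[Lecture 22]{Harris}.
A maximal isotropic subspace is its own orthogonal complement, so the wedge product of a basis is an eigenvector of the star.
By~\eqref{eq:star}, the eigenvalue distinguishes the two families.

Let $N\subset E^3$ be the set of $6\times3$ matrices $(x_1,x_2,x_3)$ with isotropic column span, and put $\omega=x_1\wedge x_2\wedge x_3$.
Then $N=N^+\cup N^-$, where $N^\pm$ consists of the matrices whose columns lie in a member of the family with eigenvalue $\pm\sqrt{-1}$.
Each $N^\pm$ is an irreducible variety of dimension $3+9=12$, and $\omega^\mp$ vanishes on it.

\begin{proposition}[cf.~\cite{KS,HJPS}]\label{prop:nullcone}
The ring $B=\CC[E^3]/(\langle x_a,x_b\rangle:1\le a\le b\le3)$ is reduced.
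The vanishing ideal $\fa^\pm\subset B$ of $N^\pm$ is generated by the coordinates of $\omega^\mp$.
\end{proposition}

\begin{proof}
The six quadrics cut out $N$, which has codimension six.
Their differentials are independent at matrices of rank $3$, and these are dense in $N$.
Thus $B$ is a generically reduced complete intersection, hence reduced.

By symmetry it remains to treat $N^+$.
Let $\fb\subset\CC[E^3]$ be generated by the quadrics and the coordinates of $\omega^-$.
Both $\fb$ and the vanishing ideal of $N^+$ are stable under $\GL_3$ acting on columns.
So it suffices to show that $\fb$ contains every highest weight vector $f$ that vanishes on $N^+$.
Such an $f$ is homogeneous in $x_3$, and is unchanged when multiples of $x_1,x_2$ are added to $x_3$.

Suppose $f$ does not involve $x_3$.
For every point of $N$ we have $(x_1,x_2,0)\in N^+$, so $f$ vanishes on $N$ and lies in $\fb$.

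Otherwise $f$ vanishes whenever $x_3$ is in the span of $x_1,x_2$, and hence on all matrices of rank at most $2$.
The maximal minors of a generic matrix generate a prime ideal~\cite{BV}, so $f=f^++f^-$ with $f^\pm$ in the ideal of the coordinates of $\omega^\pm$.
Now $f^+$ vanishes on $N^-$, and $f^+=f-f^-$ also vanishes on $N^+$.
Thus $f^+$ is zero in $B$, and $f\in\fb$.
\end{proof}

We use the first and second fundamental theorems for the orthogonal group~\cite{Weyl}, \cite[\S5]{DP}, in the following form.
\begin{quote}
For every $n$, the ring $\CC[E^n]^{\OO(E)}$ is generated by the entries of the symmetric Gram matrix of the $n$ vectors.
The relations among these entries are generated by its $7\times7$ minors.
\end{quote}
Let $C=B^{\otimes3}$ be the coordinate ring of triples $(X_1,X_2,X_3)\in N^{\times3}$, and let $\fp^\pm\subset C$ be the vanishing ideal of $(N^\pm)^{\times3}$.
Define $\phi\colon S\to C$ by sending $F$ to the Gram matrix of the nine columns of $X=(X_1\,|\,X_2\,|\,X_3)$.

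\begin{proposition}\label{prop:gram}
The map $\phi$ has image $C^{\OO(E)}$ and kernel $I_7(F)$.
Moreover, $I=\phi^{-1}(\fp^+\cap\fp^-)$.
\end{proposition}

\begin{proof}
The ring $C$ is the quotient of $\CC[E^9]$ by the entries of the three diagonal blocks of the Gram matrix.
As $\OO(E)$ is linearly reductive, taking invariants commutes with dividing by an ideal generated by invariants.
The first assertion therefore follows from the fundamental theorems.

As in~\cite{Sengupta}, put
\[
A_i=R_i^TK_i^{-1},\qquad X_i=\begin{bmatrix}A_i\\ [c_i]_\times A_i\end{bmatrix}.
\]
The inner products between the columns of $X_i$ and $X_j$ form the matrix $A_i^T[c_j-c_i]_\times A_j$.
This is zero for $i=j$, and is~\eqref{eq:param} for $i<j$.
The matrices $A_i$ are dense in $\GL_3$, since $\SO_3$ and the triangular group have dimensions $3$ and $6$ and finite intersection.
So the matrices $X_i$ form an irreducible $12$-dimensional subset of $N$.
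It is dense in one component, which we may take to be $N^+$ by choosing the sign of $\mathrm{vol}$.

Scaling each $X_i$ by $\lambda_i$ scales $F_{ij}$ by $\lambda_i\lambda_j$, and these three products take all values in $(\CC^*)^3$.
Hence $\phi^{-1}(\fp^+)$ is multihomogeneous, and so it equals $I$.
Finally, a reflection exchanges $\fp^+$ and $\fp^-$, so these ideals contain the same invariants.
\end{proof}

\section{A Single Tensor Constraint}\label{sec:tensor}

Let $\omega_i$ be the wedge product of the columns of $X_i$.
For $i\ne j$, define
\begin{equation}\label{eq:T}
T_{ij}=\omega_i\otimes\omega_j+({*\omega_i})\otimes({*\omega_j})
=2\,(\omega_i^+\otimes\omega_j^-+\omega_i^-\otimes\omega_j^+).
\end{equation}
The first expression shows that $T_{ij}$ is equivariant under the full group $\OO(E)$, because the two signs from~\eqref{eq:star} cancel.
The second shows that it vanishes exactly when $X_i$ and $X_j$ lie in a common component of $N$.
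The corresponding statement also holds for ideals.

\begin{proposition}\label{prop:T}
The coordinates of $T_{12},T_{13},T_{23}$ generate $\fp^+\cap\fp^-$.
\end{proposition}

\begin{proof}
Since $B$ is reduced, $\fa^+\cap\fa^-=0$.
Write $B=B_0\oplus\fa^+\oplus\fa^-$ for some vector subspace $B_0$.
This splits $C=B^{\otimes3}$ into $27$ summands, and $\fp^\pm$ is the sum of those having at least one factor $\fa^\pm$.
Thus $\fp^+\cap\fp^-$ is the sum of those having both a factor $\fa^+$ and a factor $\fa^-$.
By Proposition~\ref{prop:nullcone}, it is generated by the coordinates of $\omega_i^+\otimes\omega_j^-$ for all $i\neq j$.
The claim follows, since the two terms on the right of~\eqref{eq:T} lie in different direct summands of $\bigwedge^3E\otimes\bigwedge^3E$.
\end{proof}

\subsection{Cubics, quartics and quintics as contractions}

\begin{proposition}\label{prop:contractions}
We have $I=J+I_7(F)$.
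In particular, $I$ and $J$ agree in total degrees at most $6$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:gram}, it suffices to show that the $S$-module $\phi(I)=(\fp^+\cap\fp^-)^{\OO(E)}$ equals $\phi(J)$.

\smallskip\noindent\emph{Step 1: the contractions of the $T_{ij}$ generate.}
Regard $T_{ij}$ as a $6$-linear form on $E$, alternating in its first three and in its last three slots.
By Proposition~\ref{prop:T}, the elements of $\fp^+\cap\fp^-$ are the sums $\sum_{i<j}T_{ij}(\Phi_{ij})$, where the $\Phi_{ij}\colon E^9\to E^{\otimes6}$ are polynomial maps.
By linear reductivity, the invariant elements are obtained by taking the $\Phi_{ij}$ equivariant.

An equivariant map $E^9\to E^{\otimes 6}$ is the same as an invariant of $9+6$ vectors that is linear in each of the last six.
By the first fundamental theorem, $\phi(I)$ is therefore generated by the expressions in which each slot of some $T_{ij}$ is either filled with a column of $X$ or contracted with another slot.
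Contracting two slots within an alternating group gives zero.
Contracting $3-r$ slots of one group with $3-r$ slots of the other gives, by~\eqref{eq:star} and up to a nonzero constant,
\begin{equation}\label{eq:gamma}
\gamma(u,v)=\langle\iota_u\omega_i,\iota_v\omega_j\rangle+\langle u\wedge\omega_i,\,v\wedge\omega_j\rangle .
\end{equation}
Here $0\le r\le3$, and $u=u_1\wedge\dots\wedge u_r$ and $v=v_1\wedge\dots\wedge v_r$ are wedge products of columns of $X$.

\smallskip\noindent\emph{Step 2: only columns of the third camera are needed.}
Taking adjoints,
\[
\gamma(u,v)=\big\langle\omega_i,\ (\eps_{u_1}\cdots\eps_{u_r}\iota_{v_r}\cdots\iota_{v_1}+\iota_{u_1}\cdots\iota_{u_r}\eps_{v_r}\cdots\eps_{v_1})\,\omega_j\big\rangle .
\]
Suppose one of the $2r$ vectors is a column $x$ of $X_j$.
Use~\eqref{eq:clifford} to move its operator to the right end of both words.
There it contributes zero, since $\eps_x\omega_j=0$ and, by isotropy, $\iota_x\omega_j=0$.
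The exchange $\eps\leftrightarrow\iota$ swaps the two words and preserves the relations~\eqref{eq:clifford}, so the terms created along the way have the same coefficients in both words.
Hence $\gamma(u,v)$ is a combination, with coefficients $\pm\langle u_a,v_b\rangle\in\phi(S)$, of expressions~\eqref{eq:gamma} with $r-1$ in place of $r$.
A column of $X_i$ is treated in the same way, by moving it to the left end.
By induction on $r$, we need only those $\gamma(u,v)$ in which all $2r$ vectors are columns of $X_k$, where $k\ne i,j$.

\smallskip\noindent\emph{Step 3: evaluation.}
The columns of $X_k$ span an isotropic subspace, so all the operators now anticommute and $\eps_u\iota_v=(-1)^r\iota_v\eps_u$.
Thus
\[
\gamma(u,v)=D(u,v)+(-1)^rD(v,u),\qquad
D(u,v)=\langle u\wedge\omega_i,\,v\wedge\omega_j\rangle=\det\begin{bmatrix}0&U\\V&F_{ij}\end{bmatrix}.
\]
Here we suppress $\phi$; the matrix $U$ consists of the rows of $F_{kj}$ indexed by $u$, and $V$ consists of the columns of $F_{ik}$ indexed by $v$.
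We may assume that the indices in each of $u$ and $v$ strictly increase.
\begin{itemize}
\item For $r=0$ we get $\gamma=2\det F_{ij}$.
\item For $r=1$, let $u$ and $v$ be columns $a$ and $b$ of $X_k$.
Then $D(u,v)=-U\adj(F_{ij})V=-(Q_k)_{ab}$, so $\gamma=-(Q_k-Q_k^T)_{ab}$.
\item For $r=2$, let $u$ omit column $a$ and let $v$ omit column $b$.
Laplace expansion gives $D(u,v)=(V_1\times V_2)^TF_{ij}(U_1\times U_2)$, in terms of the columns of $V$ and the rows of $U$.
These cross products are $(-1)^{b+1}$ times row $b$ of $\adj(F_{ik})$ and $(-1)^{a+1}$ times column $a$ of $\adj(F_{kj})$.
So $\gamma=(-1)^{a+b}(G_k+G_k^T)_{ab}$.
\item For $r=3$ we have $u=v$, so $\gamma=0$.
\end{itemize}
By Remark~\ref{rem:skew}, these polynomials generate $J$.
\end{proof}

\subsection{Selecting the septics}
The polynomial $\det F$ is nonzero, as one sees by taking all $F_{ij}$ to be the identity.
Put $H=F^{-1}$ and
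\begin{equation}\label{eq:m}
m(a,b;a',b')=\det(F)\,(H_{aa'}H_{bb'}-H_{ab'}H_{ba'}).
\end{equation}
This is zero if $a=b$ or $a'=b'$.
Otherwise, by Jacobi's identity, it is up to sign the minor of $F$ with rows $a,b$ and columns $a',b'$ deleted.

\begin{proposition}\label{prop:septics}
For $a,a'$ in one block and $b,b'$ in another, the class of $m(a,b;a',b')$ modulo $J$ is symmetric in $a,a'$ and in $b,b'$.
Every $7\times7$ minor of $F$ not of this form lies in $J$.
\end{proposition}

\begin{proof}
The rows of a $7\times7$ minor $M$ include a whole block, and so do its columns.
Unless $M$ is of the stated form, we can choose a block $i$ among its rows and a \emph{different} block $j$ among its columns.
At least one row of $M$ lies in block $j$, and we expand along this row.
Its entries in the columns of block $j$ are zero.
So every cofactor that occurs has the form $\pm\langle u\wedge\omega_i,v\wedge\omega_j\rangle$, read as a minor of $F$, where $u$ is a fixed triple of rows and $v$ is a varying triple of columns.

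The case $r=3$ of~\eqref{eq:gamma} is a sextic in $I$, hence in $J$.
That is,
\[
\langle u\wedge\omega_i,v\wedge\omega_j\rangle\equiv-\langle u,\omega_i\rangle\langle v,\omega_j\rangle\pmod J .
\]
Therefore $M$ is congruent modulo $J$ to the product of the cubic $\langle u,\omega_i\rangle$ and a quartic.
Since $M\in I$ and $I$ is prime, one of these factors lies in $I$.
That factor lies in $J$ by Proposition~\ref{prop:contractions}, and so $M\in J$.

Now let $a,a'$ lie in one block and $b,b'$ in another.
Since $H$ is symmetric,
\[
m(a,b;a',b')-m(a',b;a,b')=m(a,a';b,b'),\qquad m(a,b;a',b')=m(a',b';a,b).
\]
We have just shown that $m(a,a';b,b')\in J$, and both symmetries follow.
\end{proof}

\subsection{Each degree is needed}
For $d=4,5,7$, we exhibit a triple at which the listed polynomials of degree less than $d$ vanish, while some element of $I$ of degree $d$ does not.

\begin{example}\label{ex:four}
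Take $F_{12}=\diag(1,1,0)$, $F_{13}=\ee_3\ee_1^T$ and $F_{23}=\ee_3\ee_2^T$.
The cubics vanish, but $Q_3=\ee_2\ee_1^T$ is not symmetric.
\end{example}

On any triple of singular diagonal matrices, the cubics and quartics vanish.

\begin{example}\label{ex:five}
Take $F_{12}=\diag(0,0,1)$ and $F_{13}=F_{23}=\diag(1,1,0)$.
Then $G_3=\diag(0,0,1)\ne0$.
Here $G_1=G_2=0$, so two of the three quintic matrices would not suffice.
\end{example}

\begin{example}\label{ex:seven}
Take $F_{12}=\diag(1,0,0)$, $F_{13}=\diag(1,1,0)$ and $F_{23}=\diag(1,0,1)$.
The quintics vanish, because $\adj(F_{12})=0$ and $\adj(F_{13})F_{12}=0$.
But $F$ is the adjacency matrix of the disjoint union of a triangle, two edges and two isolated vertices, so $\rank F=3+2+2=7$.
\end{example}

\section{Proof of the Main Result}\label{sec:proofs}

For the dimension and multidegree we use a smooth model of $Y$.
Let
\[
W\subset\Gr(2,3)^{\times3}\times(\PP^8)^{\times3}
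\]
consist of the tuples $(L_1,L_2,L_3,F_{12},F_{13},F_{23})$ such that $x^TF_{ij}\,y=0$ for all $x\in L_i$, $y\in L_j$ and $i<j$.
These are four independent linear conditions on each $F_{ij}$.
Thus $W$ is a $(\PP^4)^{\times3}$-bundle over $\Gr(2,3)^{\times3}\cong(\PP^2)^{\times3}$, and is irreducible of dimension $18$.

\begin{proposition}\label{prop:bundle}
The projection to $(\PP^8)^{\times3}$ maps $W$ birationally onto $Y$.
\end{proposition}

\begin{proof}
The group $\GL_3^{\times3}$ acts by $F_{ij}\mapsto g_iF_{ij}g_j^T$ and $L_i\mapsto g_i^{-T}L_i$.
Since the matrices $A_i$ are dense in $\GL_3$, the variety $Y$ is the closure of the union of the orbits of the triples $([c_j-c_i]_\times)_{i<j}$ with noncollinear centers.
By~\eqref{eq:cross}, we need only those centers whose differences span $L=\CC\ee_1+\CC\ee_2$.

Every point of $W$ can be moved to one with $L_1=L_2=L_3=L$, that is, with
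\[
F_{ij}=\begin{bmatrix}0&p_{ij}\\p_{ji}^T&s_{ij}\end{bmatrix},\qquad p_{ij},p_{ji}\in\CC^2,\quad s_{ij}=s_{ji}\in\CC .
\]
The element $g_i=\left[\begin{smallmatrix}Z&0\\z^T&1\end{smallmatrix}\right]$ sends $(p_{ij},s_{ij})$ to $(Zp_{ij},\,s_{ij}+z^Tp_{ij})$ for both $j\ne i$, and changes nothing else.
If each of the three pairs $(p_{ij},p_{ik})$ is a basis of $\CC^2$, we can therefore make all three the standard basis and then make all $s_{ij}$ zero.
So these points lie in one orbit, which is dense in $W$.
This orbit contains the triples $([c_j-c_i]_\times)$ above, paired with $(L,L,L)$, since for them $p_{ij}$ is $c_j-c_i$ rotated by a right angle.
Hence the image of $W$ is $Y$.

Suppose that $(L_1,L_2,L_3)$ lies over one of these triples.
Then $F_{ij}$ maps the plane $L_j$ into the line annihilating $L_i$, so $L_j$ contains $\ker F_{ij}=\CC(c_j-c_i)$.
As this holds for both $i\ne j$, we get $L_j=L$.
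The general fiber is thus a single point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:bundle} gives $\dim Y=18$.

\smallskip\noindent\emph{Multidegree.}
Let $h_i$ and $t_{ij}$ be the hyperplane classes of the factors $\PP^2$ and $\PP^8$, and regard $L_i$ as a tautological bundle.
The variety $W$ is the zero scheme of a regular section of $\bigoplus_{i<j}L_i^*\otimes L_j^*\otimes\mathcal O(t_{ij})$.
Its class is therefore the product of the top Chern classes of the three summands~\cite[\S14.1]{Fulton}.
By Proposition~\ref{prop:bundle}, the class of $Y$ is the coefficient of $h_1^2h_2^2h_3^2$ in this product.

The total Chern class of $L_i^*$ is $1+h_i+h_i^2$, so we may compute with the Chern roots $\zeta h_i$ and $\bar\zeta h_i$, where $\zeta+\bar\zeta=\zeta\bar\zeta=1$.
Write $t=t_{ij}$ and $s=h_i+h_j$.
Since $h_i^3=h_j^3=0$, the top Chern class of the summand $ij$ is
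\[
(t^2+st+s^2)(t^2+st+s^2-3h_ih_j)=\sum_{d=0}^3w_d\,t^{4-d}\sum_{a+b=d}h_i^ah_j^b,
\]
where $(w_0,w_1,w_2,w_3)=(1,2,3,3)$.
Now $\mdeg_Y(\alpha)$ is the coefficient of $t_{12}^{8-\alpha_1}t_{13}^{8-\alpha_2}t_{23}^{8-\alpha_3}$ in the class of $Y$.
It therefore vanishes unless $\alpha=(4+d_1,4+d_2,4+d_3)$ with $0\le d_1,d_2,d_3\le3$ and $d_1+d_2+d_3=6$.
These $\alpha$ are the lattice points of the stated triangle.

For such $\alpha$, the multidegree is $w_{d_1}w_{d_2}w_{d_3}$ times the number of ways to factor $h_1^2h_2^2h_3^2$ into monomials of degrees $d_1,d_2,d_3$ in the pairs $(h_1,h_2)$, $(h_1,h_3)$, $(h_2,h_3)$.
One monomial of least degree can be chosen freely, and it determines the other two.
Thus for $(d_1,d_2,d_3)=(3,3,0)$, $(3,2,1)$, $(2,2,2)$ there are $1$, $2$, $3$ factorizations, and the multidegrees are
\[
9\cdot1=9,\qquad 18\cdot2=36,\qquad 27\cdot3=81 .
\]

\smallskip\noindent\emph{Generation.}
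Propositions~\ref{prop:contractions} and~\ref{prop:septics} show that the polynomials \eqref{eq:cubics}--\eqref{eq:septics} generate $I$.

\smallskip\noindent\emph{Minimality.}
Let $\fm\subset S$ be the ideal generated by the variables.
We must show that the generators are linearly independent in $I/\fm I$.
They form twelve families, four for each $k$, with distinct $\ZZ^3$-degrees, so we may treat each family separately.
Under $g=\diag(g_1,g_2,g_3)\in\SL_3^{\times3}$, the determinants of $F_{ij}$ and $F$ are invariant, while
\[
Q_k\mapsto g_kQ_kg_k^T,\qquad G_k\mapsto g_k^{-T}G_kg_k^{-1},\qquad H\mapsto g^{-T}Hg^{-1}.
\]
Modulo $\fm I$, the matrix $G_k$ is symmetric by Remark~\ref{rem:skew}.
The symmetries of the tensor~\eqref{eq:m} in Proposition~\ref{prop:septics} also hold modulo $\fm I$, since $J$ is generated in degrees less than $7$.
Hence the spans of the four families in $I/\fm I$ are quotients of the $\SL_3^{\times3}$-modules
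\[
\CC,\qquad {\textstyle\bigwedge^2}\CC^3,\qquad \Sym^2\CC^3,\qquad \Sym^2\CC^3\otimes\Sym^2\CC^3,
\]
or of their duals.
The $k$-th copy of $\SL_3$ acts on the middle two, and the $i$-th and $j$-th copies act on the two factors of the last.

These modules are irreducible, and their dimensions $1,3,6,36$ are the sizes of the families.
So each family is either linearly independent or zero in $I/\fm I$.
If one were zero, then by permuting the cameras all three families of the same total degree $d$ would be zero.
Every element of $I$ of degree $d$ would then lie in the ideal of the generators of lower degree.
This is impossible for $d=3$, and Examples~\ref{ex:four}, \ref{ex:five} and~\ref{ex:seven} exclude it for $d=4,5,7$.
\end{proof}

\section{Open Problems}\label{sec:open}

The proof of Proposition~\ref{prop:T} works for any number $n$ of cameras.
For $n\ge4$, however, the products $\lambda_i\lambda_j$ in Proposition~\ref{prop:gram} no longer give all rescalings of the fundamental matrices.
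The question of~\cite{BR,DKLP} on larger viewing graphs thus needs a further idea.

\begin{problem}
Can the equations for $n\ge4$ cameras, with each fundamental matrix scaled independently, be obtained from contractions of finitely many types of tensors?
\end{problem}

Our use of linear reductivity requires characteristic zero, although the generators have integer coefficients.

\begin{problem}
In which positive characteristics do the polynomials \eqref{eq:cubics}--\eqref{eq:septics} generate a prime ideal?
\end{problem}

\end{document}
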